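# A short proof that ψ is nonzero for 3-braids with fractional Dehn twist coefficient greater than one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hubbard and Lee proved that Plamenevskaya's transverse invariant ψ is nonzero for every 3-braid whose fractional Dehn twist coefficient exceeds one. We give a one-page proof, valid over every nonzero commutative ring. The only Khovanov homology it needs is that of the unknot and of a crossingless diagram. We also give short proofs of their stability theorem and of their vanishing theorem for pretzel knots.

## 1. Introduction

Let $\psi$ be Plamenevskaya's invariant of transverse links in Khovanov homology [P1], and let $\psi'$ be its reduced version over $\mathbb Z/2$. Write $\tau(\beta)$ for the fractional Dehn twist coefficient of a braid $\beta$.

**Theorem A.** *If $\beta\in B_3$ and $\tau(\beta)>1$, then $\psi(\beta)\neq0$ over every nonzero commutative ring, and $\psi'(\beta)\ne0$.*

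Over $\mathbb Z$, $\mathbb Q$ and $\mathbb Z/2$, this is the theorem of Hubbard and Lee [HL, Theorem 3].

### Previous proofs

The proof in [HL, §3] uses Murasugi's classification of 3-braids, and an estimate of $\tau$ on each normal form, to reduce to the family
$$\beta_k=\sigma_1\Delta^2\sigma_2^{-k},$$
where $\Delta^2$ is the full twist. It then combines four results:

1. Baldwin's theorem that these closures are quasi-alternating [B].
2. The Manolescu–Ozsváth theorem that quasi-alternating links have thin Khovanov homology [MO].
3. A signature computation.
4. The theorem that $\mathrm{sl}=s-1$ implies $\psi\ne0$ [BP], which rests on Lee homology and Rasmussen's invariant $s$.

This route goes back to [P2] and [BP, §7]. Martin [Mar, §2] also uses it to list all 3-braids with $\psi\neq0$.

A second route is indicated in [HL, §5]. Their stability theorem reduces the family to $\beta_8$. They report that this case can be checked by computer for $\psi'$ and by hand for $\psi$, but do not display the check. I know of no other proof.

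### What is new

The new observation is that the skein exact sequence allows $\psi(\beta_k)$ to become zero at only one step, from $k=4$ to $k=5$, and that $\beta_5$ is visibly quasipositive. This replaces all four results above and leaves no base case to compute. We also replace Murasugi's classification by a few lines from the definition of $\tau$. No result of [HL] is used.

The tools are standard. Induction on twists through the skein sequence is used in [HL, §§4–5]. The unknotted smoothing in our proof appears in [P2], where it serves to show that the links are quasi-alternating. The reduction through the Dehornoy order follows Plamenevskaya's treatment of the knot Floer invariant [P3, §5].

Section 2 gives definitions, and Section 3 is the entire proof of Theorem A. Sections 4 and 5 are supplements. They reprove the other two principal theorems of [HL] in somewhat stronger forms.

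## 2. Definitions and quoted results

### Khovanov homology

Fix a nonzero commutative ring $R$. A *state* of a link diagram $D$ chooses the 0- or 1-smoothing at each crossing. Its *height* is the number of 1-smoothings. A state with $s$ circles is assigned the module
$$R[x_1,\dots,x_s]/(x_1^2,\dots,x_s^2).$$
Let $C^h(D)$ be the direct sum of these modules over the states of height $h$.

The differential is a signed sum over the changes of one 0 to a 1. A merge of two circles identifies their variables. A split of a circle $x$ into circles $x',x''$ substitutes $x'$ for $x$ and multiplies by $x'+x''$. The crossings are ordered, and the sign is given by the parity of the number of 1's preceding the changed crossing.

Write $H^h(D)$ for the homology, which does not involve an orientation. If $D$ is oriented, with $n_+(D)$ positive and $n_-(D)$ negative crossings, then
$$Kh^{i}(D)=H^{\,i+n_-(D)}(D)$$
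is an invariant of the oriented link [K1]. In particular,
$$\text{if $D$ is a diagram of the unknot, then } H^h(D)=0 \text{ for } h\neq n_-(D). \tag{1}$$

### The invariant ψ

We draw words from top to bottom and identify a word with the diagram of its closure. Let $e_j$ be the cap–cup tangle in positions $j,j+1$. The 0-smoothing of $\sigma_j$ is the identity tangle and its 1-smoothing is $e_j$. For $\sigma_j^{-1}$ the two are exchanged.

Let $w$ be a braid word on $b$ strands with $\nu(w)$ negative letters. Smoothing every letter to the identity gives a state of height $\nu(w)$ with $b$ circles. The element $x_1\cdots x_b$ of this state is a cycle, because every outgoing map is a merge. Its class is
$$\psi(w)\in H^{\nu(w)}(w).$$

By [P1, Lemma 1 and Theorem 2], the complexes of transversely isotopic closed braids are related by quasi-isomorphisms that preserve this cycle up to sign. These are maps of bounded complexes of free abelian groups, so they remain quasi-isomorphisms over $R$. In particular, whether $\psi(w)$ vanishes depends only on the conjugacy class of the braid.

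For the reduced invariant, take $R=\mathbb Z/2$, mark a point of the diagram, and let $x_1$ be the variable of the marked circle in each state. Then $\psi'$ is the class of $x_2\cdots x_b$ in the homology of $C/x_1C$.

### The coefficient τ

We use the same definition as [HL], due to Malyutin [Mal]. A braid is *$\sigma_i$-positive* if it has a word that contains $\sigma_i$, but contains neither $\sigma_i^{-1}$ nor any $\sigma_j^{\pm1}$ with $j<i$. Put $\alpha<\beta$ if $\alpha^{-1}\beta$ is $\sigma_i$-positive for some $i$. This is a left-invariant total order [D]. Let $\lfloor\beta\rfloor$ be the integer $n$ with $\Delta^{2n}\le\beta<\Delta^{2n+2}$. Then
$$\tau(\beta)=\lim_{m\to\infty}\lfloor\beta^m\rfloor/m .$$
In $B_3$ we have $\Delta=\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$, and $\Delta^2=\sigma_1\sigma_2^2\sigma_1\sigma_2^2$ is central.

## 3. Proof of Theorem A

**Lemma 1.** *Let $w$ be a braid word, and put $\nu=\nu(w)$.*

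*(a) If $\psi(w)\ne0$, then $\psi(w\sigma_j)\neq0$. The converse holds if $H^{\nu-1}(we_j)=0$.*

*(b) If $\psi(w\sigma_j^{-1})\neq0$, then $\psi(w)\ne0$. The converse holds if $H^{\nu}(we_j)=0$.*

*Proof.* The states in which the last crossing is 1-smoothed form a subcomplex, and those in which it is 0-smoothed form the quotient. This gives the skein exact sequences
$$H^{\nu-1}(we_j)\to H^{\nu}(w\sigma_j)\to H^{\nu}(w),$$
$$H^{\nu}(we_j)\to H^{\nu}(w)\to H^{\nu+1}(w\sigma_j^{-1}).$$
The right-hand maps are induced by the projection and the inclusion, respectively. Each therefore sends $\psi$ to $\psi$. ∎

Rotating a word does not change its closure, so (a) gives Plamenevskaya's monotonicity property [P1, Theorem 4]:

> **(M)** If deleting some positive letters from $w$ leaves a braid with $\psi\ne0$, then $\psi(w)\neq0$.

**Proposition 2.** *For every integer $k$, the braid $\beta_k=\sigma_1\Delta^2\sigma_2^{-k}\in B_3$ has $\psi(\beta_k)\ne0$.*

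*Proof. The case $k\le5$.* Since $\sigma_1\Delta^2=\Delta\sigma_2\Delta$, we have
$$\beta_5=\sigma_2\,\sigma_1\,\sigma_2^3\,\sigma_1\,\sigma_2\cdot\sigma_2^{-5}.$$
Deleting the two letters $\sigma_1$ leaves the trivial braid. This has $\psi\neq0$, since the complex of a crossingless diagram has zero differential. By (M), $\psi$ is nonzero for $\beta_5$, and then for every $\beta_k=\beta_5\sigma_2^{5-k}$ with $k\le 5$.

*The step from $k$ to $k+1$, for $k\ge5$.* Represent $\beta_k$ by the word
$$w=\sigma_1\cdot\sigma_1\sigma_2^2\sigma_1\sigma_2^2\cdot\sigma_2^{-k},$$
which has $\nu(w)=k$. Let $E$ be the closure of $we_2$. We claim that $E$ is a diagram of the unknot with exactly four negative crossings.

Reidemeister I moves give $\sigma_2^{\pm1}e_2\simeq e_2$, and two Reidemeister II moves give
$$\sigma_1\sigma_2\,\sigma_2\sigma_1e_2\simeq\sigma_1\sigma_2\,e_1e_2\simeq e_2e_1e_2\simeq e_2 .$$
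So $E$ is isotopic to the closure of $\sigma_1e_2$, which is an unknot with one crossing.

Number the strands of $w$ by their positions at the top. The knot $E$ runs down strand 1, up strand 3, and down strand 2. Hence the crossings whose sign in $E$ differs from their sign in $w$ are exactly those on strand 3. These are four crossings of $\Delta^2$, which become negative, and all $k$ crossings of $\sigma_2^{-k}$, which become positive. Thus $n_-(E)=4$, as claimed.

Since $k\ne4$, (1) gives $H^k(E)=0$. By Lemma 1(b), $\psi(\beta_k)\ne0$ implies $\psi(\beta_{k+1})\neq0$. ∎

**Proof of Theorem A.** Write $\beta=\Delta^2\gamma$. Since the Dehornoy order is total, either $\gamma$ is $\sigma_1$-positive, or $\gamma$ is a word in $\sigma_1^{-1}$ and $\sigma_2^{\pm1}$. In the second case,
$$\beta^{-m}\Delta^{2m+2}=\gamma^{-m}\Delta^2$$
is $\sigma_1$-positive for all $m\geq1$. Then $\lfloor\beta^m\rfloor\le m$, so $\tau(\beta)\le1$, contrary to hypothesis.

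So $\gamma$ has a word containing $\sigma_1$ but not $\sigma_1^{-1}$. Delete all but one of its letters $\sigma_1$. This turns $\beta$ into $\Delta^2\sigma_2^{\ell}\sigma_1\sigma_2^{\ell'}$ for some integers $\ell,\ell'$, which is conjugate to $\beta_{-\ell-\ell'}$. Proposition 2 and (M) give $\psi(\beta)\neq0$.

Finally, over $\mathbb Z/2$, multiplication by $x_1$ is a chain map $C/x_1C\to C$ that sends $\psi'$ to $\psi$. Hence $\psi'(\beta)\ne0$. ∎

**Remark.** The exceptional step $k=4$ matters. For the family $\Delta^2\sigma_2^{-k}$, the corresponding diagram $E$ is an unlink with four negative crossings. So again $\psi$ can become zero only between $k=4$ and $k=5$, and for this family it does [HL, §5.2]. The extra letter $\sigma_1$ in $\beta_k$ keeps the braid quasipositive across that step.

## 4. Supplement: stability under twisting

Let $F=(\sigma_i\cdots\sigma_{i+a-2})^a$ be the full twist on $a\geq2$ consecutive strands of a braid $\beta$. The stability theorem [HL, Theorem 4] says that, for each sign, whether $\psi(\beta F^{\pm m})$ vanishes is independent of $m$ for large $m$. It says the same of $\psi'$.

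The statement for $\psi$ follows at once from (M). If $\psi(\beta F^m)\ne0$ for an integer $m$, then $\psi(\beta F^{m+1})\neq0$. So the answer changes at most once as $m$ runs through $\mathbb Z$.

The statement for $\psi'$ follows because, over $\mathbb Z/2$, we have $\psi'=0$ if and only if $\psi=0$. One direction was shown above. For the other, use Shumakovitch's derivation $\partial=\sum_j\partial/\partial x_j$ [S]. It commutes with merges, and it commutes with splits because $\partial(x'+x'')=0$. It therefore induces a chain map $C\to C/x_1C$, which sends $\psi$ to $\psi'$.

The proof in [HL] also gives an explicit range. It suffices that $am$ exceed the number of letters of $\beta$ whose sign is opposite to that of the twists. Applying their idea of retracting a cap to whole twists improves the factor $a$ to $2(a-1)$.

**Theorem B.** *Let $\beta$ be a word with $p$ positive and $n$ negative letters. Whether $\psi(\beta F^m)$ vanishes is independent of $m$ in the range $2(a-1)m\ge n$. Whether $\psi(\beta F^{-m})$ vanishes is independent of $m$ in the range $2(a-1)m>p$. The same holds for $\psi'$.*

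*Proof.* Fix a sign $\varepsilon$ and an $m$ in the corresponding range, and put $t=2(a-1)m$. Let $u$ be any word in the letters $\sigma_j^{\varepsilon}$ with $i\le j\le i+a-2$, and put $w=\beta uF^{\varepsilon m}$. These letters commute with $F$. By induction on the length of $u$, it is enough to show that $\psi(w)$ and $\psi(w\sigma_j^\varepsilon)$ vanish together for each such $j$.

Orient the closure $E$ of $we_j$ arbitrarily. Inside $F^{\varepsilon m}$, each pair of strands crosses $2m$ times. The two strands joined by $e_j$ are antiparallel, and each of the other $a-2$ strands is antiparallel to exactly one of them. So $t$ of the crossings on these two strands have sign $-\varepsilon$.

A full twist is a rigid rotation, so these two strands bound a ribbon that misses the other strands. Retracting the cap along the ribbon erases both strands from $F^{\varepsilon m}$. This gives a diagram of the same oriented link with $t$ fewer crossings of sign $-\varepsilon$. The Khovanov homology of any diagram lies in degrees between $-n_-$ and $n_+$. Therefore:

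- If $\varepsilon=+1$, then $H^h(E)=0$ for $h<t$. This includes $h=\nu(w)-1=n-1$.
- If $\varepsilon=-1$, then $H^h(E)=0$ for $h>n_+(E)+n_-(E)-t=p+\nu(w)-t$. This includes $h=\nu(w)$.

In each case Lemma 1 completes the proof. ∎

## 5. Supplement: negative knots

Hubbard and Lee also prove that $\psi$ vanishes for every transverse representative of the pretzel knot $P(r,-q,-q)$, where $r\ge2$ is even and $q>0$ is odd [HL, Theorem 6]. With their conventions, the standard diagram has $r+2q$ crossings, all negative, and $r+1$ Seifert circles.

We keep their strategy of comparing gradings with the HOMFLY-PT bound. A symmetry argument replaces their inductive calculation of the polynomial's degree, and it applies to every nontrivial negative knot.

**Theorem C.** *Suppose a knot $K$ has a diagram $D$ with $c$ crossings, all negative, and $s\le c$ Seifert circles. Then $\psi=0$ for every transverse representative of $K$.*

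We use two further results. First, $\psi$ lies in $Kh^0$, in quantum degree $\mathrm{sl}$, which is the writhe minus the number of strands [P1, Proposition 2]. Second, normalize the HOMFLY-PT polynomial $P(v,z)$ by $v^{-1}P_+-vP_-=zP_0$ and $P(\text{unknot})=1$. Morton's inequality [Mo] says that, for any diagram with writhe $\omega$ and $s$ Seifert circles, every exponent $e$ of $v$ in $P$ satisfies
$$\omega-s+1\le e\le\omega+s-1 .$$

*Proof.* We first recall the standard description of $Kh^0$ (compare [K2]). The group $Kh^0(K)=H^c(D)$ is the module of the Seifert state modulo the images of the incoming splits. These images are the ideals $(x_i+x_j)$, for Seifert circles $i,j$ joined by a crossing. Since $D$ is connected, all variables agree up to sign in the quotient, so all monomials of degree at least two vanish. A monomial of degree $d$ has quantum degree $s-c-2d$. Hence a braid representative with $\psi\ne0$ must have $\mathrm{sl}\ge s-c-2$.

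Suppose such a braid exists. Morton's inequality, applied to the braid and to $D$, gives
$$s-c-1\le \mathrm{sl}+1\le e\le s-c-1 .$$
So $P=v^{s-c-1}f(z)$ for some Laurent polynomial $f$. The skein relation gives $P(v,v^{-1}-v)=1$, and therefore
$$v^{\,c-s+1}=f(v^{-1}-v).$$
The right side is invariant under $v\mapsto-v^{-1}$. The left side is not, since $c-s+1>0$. This is a contradiction. ∎
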